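\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\def\xdif{\,{\rm d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{{\bf U}}
\newcommand{\W}{{\bf W}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\force}{{\bf f}}
\newcommand{\flow}{{\bf v}_0}
\newcommand{\bz}{{\bm\zeta}}
\newcommand{\ez}{{\bf e}_z}
\newcommand{\normal}{{\bf n}}
\newcommand{\Dt}{{\rm D}_t}
\newcommand{\Ge}{{\widetilde G}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sJ}{{\mathsf J}}
\newcommand{\sM}{{\mathsf M}}
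\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\mY}{{\mathcal Y}}
\newcommand{\mT}{{\mathcal T}}
\numberwithin{equation}{section}

\begin{document}

\title{Well-posedness and potential-based formulation for hydro-acoustic waves and tsunamis in an ocean with a mean flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the linear waves generated by a moving seabed in a compressible ocean with a free surface.
For an ocean at rest, Dubois, Imperiale, Mangeney and Sainte-Marie proved that the problem is well posed and can be solved through a generalized potential. They asked whether such a potential exists in the presence of a mean flow.
We construct one for steady Lipschitz flows over a Lipschitz seabed, with no restriction on the Mach number, the shear or the rotation, and we prove that the two formulations are well posed and equivalent.
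For a depth-dependent current without rotation, two scalar potentials are still enough.
The assumption on the source is also weakened: its first time derivative only needs to have bounded variation.
Finally, an example with a $C^1$ seabed shows that this order of regularity cannot be lowered.
\end{abstract}

\section*{Introduction}

We extend to a moving ocean the analysis of a model for hydro-acoustic waves and tsunamis.
A motion of the seabed radiates both kinds of waves, and the sound, which arrives first, is of interest for early warning.
In \cite{DIMS}, Dubois, Imperiale, Mangeney and Sainte-Marie analyze the linear model derived in \cite{DIMBS} for a stably stratified ocean at rest.
Their main result \cite[Theorem 4.1]{DIMS} concerns a seabed source such that
\begin{equation}\label{eq:old}
u_b\in H^2(0,T;H^{-1/2}(\Gamma_b)),\qquad u_b(0)=u_b'(0)=0 .
\end{equation}
It states that the unique solution with zero initial data is $\U=-\nabla\varphi+N(\psi+N\varphi/g)\ez$, where $N$ is the buoyancy frequency and $(\varphi,\psi)$ solves a wave system with natural boundary conditions.
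With a mean flow the model becomes the Galbrun equation. The conclusion of \cite{DIMS} describes the functional framework for this equation as open, and asks whether it has a potential-based formulation.

Several results are available when the fluid moves.
In the time domain, a regularized Galbrun equation is analyzed in \cite{BBJ} for a uniform subsonic flow in a duct.
H\"agg and Berggren \cite{HB} solve the linearized Euler equations around a steady homentropic flow, in a bounded $C^{1,1}$ domain with a homogeneous admittance condition and no free surface. They deduce a displacement, which solves the Galbrun equation if it is regular enough, and they give an a priori estimate for regular solutions.
Lindblad \cite{Lindblad} proves well-posedness of the linearization around a smooth, possibly unsteady, motion of a liquid whose whole boundary is free; a linearized energy identity at lower regularity is given in \cite{LZ}.
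For the damped harmonic problem with an essentially subsonic flow we refer to \cite{HH}.
The idea of splitting an acoustic field into a gradient and a transported remainder goes back at least to Goldstein \cite{Goldstein}, see also \cite{PHSV}, and the resulting model is analyzed in the harmonic regime in \cite{BJM}.
To our knowledge, no existing result combines a mean flow with the Lipschitz seabed and the $H^{-1/2}$ source of \cite{DIMS}.

In this work we improve \cite[Theorem 4.1]{DIMS} in three ways.
\begin{itemize}
\item We allow a steady mean flow and a Coriolis force. The Galbrun equation is well posed in the same spaces as at rest, and its solution is given by a potential-based problem (Theorem \ref{th:main}). The flow may be supersonic or unstable. The converse passage, from the Galbrun equation to the potentials, is proved as well (Proposition \ref{prop:converse}).
\item The source only needs a first material derivative of bounded variation. At rest, \eqref{eq:old} becomes $u_b'\in BV([0,T];H^{-1/2}(\Gamma_b))$ and $u_b(0)=0$ (Corollary \ref{cor:shear}). This includes a seabed that rises at constant speed and then stops.
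\item The order two in time is optimal. There are a $C^1$ seabed and a source lying in $H^s(0,T;H^{-1/2}(\Gamma_b))$ for all $s<2$ for which the problem has no solution (Theorem \ref{th:sharp}).
\end{itemize}
The duality between the two formulations is the idea of \cite{DIMS}, and we work in Lagrangian coordinates as in \cite{Lindblad}. The lifting operator and the artificial dissipation of \cite{DIMS} are not needed. They are replaced by a regularity result for the potential, and by test functions transported by the flow.

The paper is organized as follows. The rest of this introduction presents the {\bf displacement-field formulation} and the {\bf potential-based formulation}. Section \ref{sec:prelim} contains the functional setting. The two formulations are analyzed in Sections \ref{sec:pot} and \ref{sec:disp}, and the main theorem is proved in Section \ref{sec:equiv}. Section \ref{sec:sharp} is devoted to the counterexample.

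\subsection*{Displacement-field formulation}

For $d=2$ or $3$, the ocean occupies
\[
\Omega=\{(\bx,z)\ |\ \bx\in\R^{d-1},\ z_b(\bx)<z<z_s(\bx)\},\qquad z_b,z_s\in W^{1,\infty}(\R^{d-1}),\quad \inf (z_s-z_b)>0 .
\]
The seabed $\Gamma_b$ and the surface $\Gamma_s$ are the graphs of $z_b$ and $z_s$, with outward unit normals $\normal_b$ and $\normal_s$.
The background state has density $\rho_0$, sound speed $c_0$, pressure $p_0$ and velocity $\flow$. The gravity is $-g\ez$, and the Coriolis force is represented by a constant skew-symmetric matrix $\sF$. We set
\[
\Dt=\partial_t+\flow\cdot\nabla,\qquad
\bk=\frac{\nabla p_0}{\rho_0c_0^2}-\frac{\nabla\rho_0}{\rho_0},\qquad
\sM=\frac{\nabla^2p_0}{\rho_0}-\frac{\nabla p_0\otimes\nabla p_0}{\rho_0^2c_0^2},\qquad
\sJ_{ij}=\partial_jv_{0,i},
\]
and we write $f^\bullet=\flow\cdot\nabla f$ for the derivative of a coefficient along the streamlines. The following assumptions are made throughout.
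\begin{itemize}
\item[(H1)] $\rho_0$, $\flow$ and $\nabla p_0$ are in $W^{1,\infty}(\Omega)$, $c_0$ is in $L^\infty(\Omega)$, and $\inf\rho_0>0$, $\inf c_0>0$.
\item[(H2)] The background is a steady solution of the free-surface Euler equations,
\[
\nabla\cdot(\rho_0\flow)=0,\qquad (\flow\cdot\nabla)\flow+\sF\flow+\rho_0^{-1}\nabla p_0=-g\ez\quad\text{in }\Omega,
\]
with $\flow$ tangent to $\Gamma_b$ and $\Gamma_s$ almost everywhere, and $\nabla p_0=-\rho_0g_s\normal_s$ on $\Gamma_s$ for a function $g_s$ with $\inf g_s>0$.
\item[(H3)] $c_0^\bullet$, $\bk^\bullet$ and $\bk^{\bullet\bullet}$ are in $L^\infty(\Omega)$.
\end{itemize}
The last part of (H2) says that $p_0$ is constant on $\Gamma_s$ and satisfies the Taylor sign condition. Assumption (H3) is void at rest, and is automatic for adiabatic flows (Remark \ref{rk:adiabatic}).

The Lagrangian displacement $\U$ satisfies the Galbrun equation
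\begin{equation}\label{eq:galbrun}
\rho_0(\Dt^2\U+\sF\Dt\U)-\nabla\big(\rho_0c_0^2\nabla\cdot\U+\nabla p_0\cdot\U\big)+(\nabla\cdot\U)\nabla p_0+(\nabla^2p_0)\U=\rho_0\force
\end{equation}
in $\Omega\times(0,T)$, together with
\begin{equation}\label{eq:galbrunBC}
\U\cdot\normal_b=u_b\ \text{ on }\Gamma_b,\qquad \nabla\cdot\U=0\ \text{ on }\Gamma_s,\qquad \U(0)=\U_0,\quad \Dt\U(0)=\U_1 .
\end{equation}
The problem of \cite{DIMS} is the case where $\flow$, $\sF$, $\force$, $\U_0$, $\U_1$ vanish, $z_s=H$, and the coefficients depend only on $z$. In that case
\begin{equation}\label{eq:rest}
g_s=g,\qquad \bk=\frac{N^2}{g}\ez,\qquad \sM=N^2\,\ez\otimes\ez,\qquad\text{with}\quad N^2=-\frac{g}{\rho_0}\frac{d\rho_0}{dz}-\frac{g^2}{c_0^2}.
\end{equation}
The unknown is called the velocity in \cite{DIMS}; at rest, displacement and velocity obey the same equations.

\subsection*{Potential-based formulation}

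With a mean flow, $\Dt$ no longer commutes with the gradient. We introduce the operator $K_0$ below and its commutators $K_1=[\Dt,K_0]$ and $K_2=[\Dt,K_1]$, which are all of first order:
\begin{equation}\label{eq:K}
K_0\varphi=-\nabla\varphi+\bk\varphi,\qquad
K_1\varphi=\sJ^\top\nabla\varphi+\bk^\bullet\varphi,\qquad
K_2\varphi=(\sJ^\bullet-\sJ^2)^\top\nabla\varphi+\bk^{\bullet\bullet}\varphi .
\end{equation}
The new unknowns are a scalar potential $\varphi$ and a remainder $\bz$. With the abbreviation $\U=K_0\varphi+\bz$, they satisfy in $\Omega\times(0,T)$
\begin{align}
\Dt^2\varphi+c_0^2\nabla\cdot\U+\rho_0^{-1}\nabla p_0\cdot\U&=0,\label{eq:pot1}\\
\Dt^2\bz+\Dt(2K_1\varphi+\sF\U)-K_2\varphi+\sM\U&=\force,\label{eq:pot2}
\end{align}
with the boundary and initial conditions
\begin{gather}
\U\cdot\normal_b=u_b\ \text{ on }\Gamma_b,\qquad \Dt^2\varphi-g_s\U\cdot\normal_s=0\ \text{ on }\Gamma_s,\label{eq:potBC}\\
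\varphi(0)=\Dt\varphi(0)=0,\qquad \bz(0)=\U_0,\quad\Dt\bz(0)=\U_1 .\label{eq:potCI}
\end{gather}
Equation \eqref{eq:pot1} is a scalar wave equation for $\varphi$, for which both conditions \eqref{eq:potBC} are natural. Equation \eqref{eq:pot2} is an ordinary differential equation for $\bz$ along the streamlines.
In general $\bz$ has $d$ components. For a depth-dependent current without rotation, the remainder generated by the seabed is vertical, and we recover two scalar potentials (Section \ref{sec:shear}).

\section{Preliminary definitions}\label{sec:prelim}

This section introduces the spaces and operators, and describes how they are transported by the flow. All spaces are real. The symbol $\lesssim$ hides a constant that depends only on $T$, $\Omega$ and the background.

\subsection{Hilbert spaces and trace operators}

As in \cite{DIMS}, $\gamma_{0,b}$ and $\gamma_{0,s}$ are the traces of $H^1(\Omega)$ onto $H^{1/2}(\Gamma_b)$ and $H^{1/2}(\Gamma_s)$, and $\gamma_{1,b}$ and $\gamma_{1,s}$ are the normal traces on $H(\Div,\Omega)$, with values in the dual spaces. The two traces of an $H^1$ function can be prescribed independently.
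We set $\mH=L^2(\Omega)^d$ and $\mG=L^2(\Omega)\times L^2(\Gamma_s)$, with
\[
(\U,\W)_\mH=\int_\Omega\rho_0\,\U\cdot\W\xdif x,\qquad
(\Phi,\Psi)_\mG=\int_\Omega\frac{\rho_0}{c_0^2}\Phi_1\Psi_1\xdif x+\int_{\Gamma_s}\frac{\rho_0}{g_s}\Phi_2\Psi_2\xdif s .
\]
The space $\mV=H^1(\Omega)$ is identified with a dense subspace of $\mG$ through $v\mapsto(v,\gamma_{0,s}v)$.

For a Hilbert space $E$, $BV^1(E)$ is the space of functions $q:[0,T]\to E$ of bounded variation, with norm $\|q(0)\|_E+\Var_{[0,T]}q$. The space $BV^2(E)$ consists of the functions $q(t)=q(0)+\int_0^tq'$ with $q'\in BV^1(E)$, and we set $\|q\|_{BV^2}=\|q(0)\|_E+\|q'\|_{BV^1}$. For $k=1,2$ we have $H^k(0,T;E)\subset W^{k,1}(0,T;E)\subset BV^k(E)$.

\subsection{The operators $G$, $\Ge$, $G^*$ and a Green's formula}

We define $\Ge:\mD(\Ge)\subset\mH\to\mG$ by
\[
\mD(\Ge)=\{\U\in H(\Div,\Omega)\ |\ \gamma_{1,s}\U\in L^2(\Gamma_s)\},\qquad
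\Ge\U=\begin{pmatrix}c_0^2\nabla\cdot\U+\rho_0^{-1}\nabla p_0\cdot\U\\ -g_s\gamma_{1,s}\U\end{pmatrix},
\]
and $G$ is its restriction to $\mD(G)=\{\U\in\mD(\Ge)\ |\ \gamma_{1,b}\U=0\}$. Both domains are dense in $\mH$, and are separable Hilbert spaces for the graph norm.
At rest these are the operators of \cite{DIMS} without their component $N\U\cdot\ez$. That component is accounted for by $\sM$, which here has no sign.

\begin{lmm}\label{lem:green}
Let $\U\in\mH$, $\Pi\in\mG$ and $u\in H^{-1/2}(\Gamma_b)$. The identity
\begin{equation}\label{eq:green}
(\Pi,v)_\mG=(\U,K_0v)_\mH+\langle u,\gamma_{0,b}(\rho_0v)\rangle_{\Gamma_b}\qquad\forall v\in\mV
\end{equation}
holds if and only if $\U\in\mD(\Ge)$, $\Ge\U=\Pi$ and $\gamma_{1,b}\U=u$. Moreover $\mD(G^*)=\mV$ and $G^*=K_0$.
\end{lmm}

\begin{proof}
Identity \eqref{eq:green} for $v\in C_c^\infty(\Omega)$ means that $\rho_0c_0^{-2}\Pi_1=\nabla\cdot(\rho_0\U)+\rho_0\bk\cdot\U$. Equivalently, $\U\in H(\Div,\Omega)$ and $\Pi_1=c_0^2\nabla\cdot\U+\rho_0^{-1}\nabla p_0\cdot\U$. When this holds, the Stokes formula reduces \eqref{eq:green} to
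\[
\langle g_s^{-1}\Pi_2+\gamma_{1,s}\U,\gamma_{0,s}(\rho_0v)\rangle_{\Gamma_s}=\langle u-\gamma_{1,b}\U,\gamma_{0,b}(\rho_0v)\rangle_{\Gamma_b}\qquad\forall v\in\mV .
\]
The two traces of $\rho_0v$ are arbitrary, and the first claim follows. For $u=0$ it says that $G$ is the adjoint of $K_0:\mV\subset\mG\to\mH$. The graph norm of $K_0$ is equivalent to the norm of $\mV$, so $K_0$ is closed and $G^*=K_0^{**}=K_0$.
\end{proof}

\subsection{Transport by the mean flow}

We extend $\flow$ to a bounded Lipschitz field on $\R^d$. Its flow $(X_t)_{t\in\R}$ is a group of bi-Lipschitz maps. They preserve null sets, so the chain rule holds almost everywhere, and $\sQ_t=\nabla X_t$ satisfies
\begin{equation}\label{eq:Q}
\partial_t\sQ_t=(\sJ\circ X_t)\sQ_t,\qquad \partial_t\sQ_t^{-\top}=-(\sJ^\top\circ X_t)\sQ_t^{-\top}.
\end{equation}

\begin{lmm}\label{lem:flow}
The sets $\Gamma_b$, $\Gamma_s$, $\Omega$ and the measure $\rho_0\xdif x$ on $\Omega$ are invariant under $X_t$. The formula $S(t)f=f\circ X_t$, applied to each component, defines a strongly continuous group on $\mH$, $\mG$ and $\mV$, which is unitary on $\mH$.
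\end{lmm}

\begin{proof}
Let ${\bf v}_s(\bx)$ be the horizontal part of $\flow(\bx,z_s(\bx))$, and let $Y_t$ be the flow of this Lipschitz field on $\R^{d-1}$. By tangency, $\partial_t[z_s(Y_t\bx)]=\flow(Y_t\bx,z_s(Y_t\bx))\cdot\ez$ for almost every $(\bx,t)$. By continuity, the integrated form of this identity holds everywhere. Thus $X_t(\bx,z_s(\bx))=(Y_t\bx,z_s(Y_t\bx))$ and $\Gamma_s$ is invariant. The same argument applies to $\Gamma_b$, and $\Omega$ is invariant because trajectories do not cross.
Liouville's formula and $\nabla\cdot(\rho_0\flow)=0$ give $(\rho_0\circ X_t)\det\sQ_t=\rho_0$.
The operators $S(t)$ are locally uniformly bounded on $L^2(\Omega)$ and $L^2(\Gamma_s)$, hence strongly continuous by density of the compactly supported continuous functions. For $\mV$ we use $\nabla S(t)v=\sQ_t^\top S(t)\nabla v$.
\end{proof}

For a time-dependent field we write
\[
\hat f(t)=S(t)f(t),
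\]
and a prime denotes the time derivative. The map $(x,t)\mapsto(X_tx,t)$ preserves $\rho_0\xdif x\xdif t$ and the class of compactly supported Lipschitz test functions. Hence $\Dt f=h$ in the sense of distributions if and only if $\hat f'=\hat h$. We use $\Dt f=S(-t)\hat f'$ as the definition of $\Dt$ for $\mG$-valued functions. We also set $\hat\sM(t)=\sM\circ X_t$ and
\begin{gather*}
\hat K_j(t)=S(t)K_jS(-t),\\
a(t;u,v)=(\hat K_0(t)u,\hat K_0(t)v)_\mH,\qquad m(t;\Phi,\Psi)=(S(-t)\Phi,S(-t)\Psi)_\mG .
\end{gather*}

\begin{prpstn}\label{prop:coef}
The matrix $\sJ^\bullet$ is bounded, and the following holds uniformly for $t\in[0,T]$.
\begin{itemize}
\item[(i)] The operators $\hat K_j(t):\mV\to\mH$ are bounded and strongly continuous in $t$. For $v\in\mV$ we have $(\hat K_0v)'=\hat K_1v$, $(\hat K_1v)'=\hat K_2v$, and $\|v\|_\mV^2\lesssim a(t;v,v)+\|v\|_\mG^2$.
\item[(ii)] We have $m(t;\Phi,\Psi)=(\mu(t)\Phi,\Psi)_\mG$, where $\mu(t)$ is the multiplication by a positive function. The family $\mu$ is strongly $C^1$, and $\mu$, $\mu^{-1}$, $\mu'$ are bounded.
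\end{itemize}
\end{prpstn}

\begin{proof}
By (H1) and the Euler equation, the acceleration ${\bf a}=(\flow\cdot\nabla)\flow$ is Lipschitz on $\Omega$. Differentiating $\partial_t^2X_t={\bf a}\circ X_t$ in space gives $\partial_t^2\sQ_t=(\nabla{\bf a}\circ X_t)\sQ_t$. Since $\sJ\circ X_t=(\partial_t\sQ_t)\sQ_t^{-1}$, we find $\sJ^\bullet=\nabla{\bf a}-\sJ^2\in L^\infty(\Omega)$.

With (H3), the three operators $K_j$ are therefore bounded from $\mV$ to $\mH$. The bounds, the continuity and the coercivity in (i) follow from Lemma \ref{lem:flow}. If $Kv=\mathsf A\nabla v+{\bf b}v$, then
\[
S(t)KS(-t)v=(\mathsf A\circ X_t)\sQ_t^{-\top}\nabla v+({\bf b}\circ X_t)v .
\]
By \eqref{eq:Q}, differentiation in time replaces $(\mathsf A,{\bf b})$ by $(\mathsf A^\bullet-\mathsf A\sJ^\top,{\bf b}^\bullet)$. Starting from $(-{\rm I},\bk)$ we obtain $K_1$, and then $K_2$.

On $\Gamma_s$ we have $\rho_0g_s^{-1}\xdif s=\sigma\xdif\bx$ with $\sigma=\rho_0^2/|\partial_zp_0|$. This function is Lipschitz, and bounded above and below by positive constants. After a change of variables, the weights of $m(t)$ are $\rho_0\,(c_0^{-2}\circ X_t)$ in $\Omega$ and $(\sigma\circ Y_t)\det\nabla Y_t$ on $\Gamma_s$. Their logarithmic time derivatives are $(-2c_0^\bullet/c_0)\circ X_t$ and $(\sigma^{-1}\nabla\cdot(\sigma{\bf v}_s))\circ Y_t$. Thus $\mu'(t)=\mu(t)S(t)rS(-t)$ for a bounded multiplier $r$, which proves (ii).
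\end{proof}

\begin{rmrk}\label{rk:adiabatic}
Suppose that $\rho_0=R(p_0,s_0)$ and $c_0^{-2}=\partial_pR(p_0,s_0)$, with a smooth equation of state $R$ and an entropy $s_0\in W^{1,\infty}(\Omega)$ such that $s_0^\bullet=0$. Then (H3) follows from (H1) and (H2). Indeed $\bk=-(\partial_sR/R)\nabla s_0$ and $(\nabla s_0)^\bullet=-\sJ^\top\nabla s_0$, while $p_0^\bullet$ is Lipschitz and $\sJ^\bullet$ is bounded.
\end{rmrk}

\section{Analysis of the potential-based formulation}\label{sec:pot}

We show that \eqref{eq:pot1}--\eqref{eq:potCI} is well posed, and that one more material derivative of the source gives one more material derivative of the potential.

\subsection{Variational formulation}

We associate with $u_b\in L^2(0,T;H^{-1/2}(\Gamma_b))$ the linear form $\ell_b(t)\in\mV'$ given by
\[
\langle\ell_b(t),v\rangle=\langle u_b(t),\gamma_{0,b}(\rho_0S(-t)v)\rangle_{\Gamma_b}.
\]
The time regularity of $\ell_b$ is that of the source seen by the particles sliding along the seabed. For smooth data, $\ell_b'$ is the form associated with $\partial_tu_b+\rho_0^{-1}\Div_{\Gamma_b}(\rho_0u_b\flow)$. If $\flow=0$ on $\Gamma_b$, then $X_t$ is the identity on $\Gamma_b$, and
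\begin{equation}\label{eq:noslip}
\ell_b\in BV^k(\mV')\iff u_b\in BV^k(H^{-1/2}(\Gamma_b)).
\end{equation}

We multiply \eqref{eq:pot1} by $\rho_0c_0^{-2}S(-t)v$, integrate by parts and use \eqref{eq:potBC}. This gives formally
\begin{equation}\label{eq:strong}
m(t;\hat\varphi'',v)+(\hat\U,\hat K_0v)_\mH+\langle\ell_b,v\rangle=0\qquad\forall v\in\mV .
\end{equation}
Integrating \eqref{eq:strong} and \eqref{eq:pot2} once in time leads to the following problem, in which
\[
\mY=L^2(0,T;\mV)\cap H^1(0,T;\mG).
\]

\noindent{\bf Problem (P).} Given $u_b$, $\force\in L^1(0,T;\mH)$ and $\U_0,\U_1\in\mH$, find $\hat\varphi\in\mY$ and $\hat\bz\in H^1(0,T;\mH)$ with $\hat\varphi(0)=0$ and $\hat\bz(0)=\U_0$ such that, with $\hat\U=\hat K_0\hat\varphi+\hat\bz$ and for almost every $t$,
\begin{align}
m(t;\hat\varphi'(t),v)+\int_0^t\Big[(\hat\U,\hat K_0v)_\mH-(\mu'\hat\varphi',v)_\mG+\langle\ell_b,v\rangle\Big]\xdif s&=0\qquad\forall v\in\mV,\label{eq:P1}\\
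\hat\bz'+2\hat K_1\hat\varphi+\sF\hat\U+\int_0^t\big[\hat\sM\hat\U-\hat K_2\hat\varphi-\hat\force\big]\xdif s&=\U_1+\sF\U_0 .\label{eq:P2}
\end{align}

\subsection{An auxiliary wave equation}

For $y\in\mY$ we write $|y|(t)=\|y(t)\|_\mV+\|y'(t)\|_\mG$. The next lemma is a variant of the classical theory \cite[Chapter 3]{LM}. Since the mass depends on time and the source may jump, we prove it in Appendix \ref{app}.

\begin{lmm}\label{lem:wave}
Let $y_0\in\mV$, $y_1\in\mG$, $h\in L^1(0,T;\mG)$ and $q\in BV^1(\mV')$. There is a unique $y\in\mY$ with $y(0)=y_0$ such that, for almost every $t$ and all $v\in\mV$,
\begin{equation}\label{eq:wave}
m(t;y'(t),v)+\int_0^ta(s;y,v)\xdif s=m(0;y_1,v)+\int_0^t\big[(h,v)_\mG+\langle q,v\rangle\big]\xdif s .
\end{equation}
It belongs to $C^0([0,T];\mV)\cap C^1([0,T];\mG)$, and
\[
|y|(t)\lesssim\|y_0\|_\mV+\|y_1\|_\mG+\|h\|_{L^1(0,t;\mG)}+\|q(0)\|_{\mV'}+\Var_{[0,t]}q .
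\]
\end{lmm}

\begin{crllr}\label{cor:memory}
Let $\mathcal A:\mY\to L^1(0,T;\mG)$ and $\mathcal B:\mY\to W^{1,1}(0,T;\mV')$ be linear maps such that
\begin{equation}\label{eq:memory}
(\mathcal By)(0)=0,\qquad\int_0^t\big(\|\mathcal Ay\|_\mG+\|(\mathcal By)'\|_{\mV'}\big)\xdif s\lesssim\int_0^t|y|\xdif s\qquad\forall t\in[0,T].
\end{equation}
Then Lemma \ref{lem:wave} holds, with the same estimate, when $h$ and $q$ are replaced in \eqref{eq:wave} by $h+\mathcal Ay$ and $q+\mathcal By$.
\end{crllr}

\begin{proof}
Let $y^0$ solve \eqref{eq:wave}, and let $\Lambda y$ be the solution with zero initial data and sources $(\mathcal Ay,\mathcal By)$. The problem reads $y=y^0+\Lambda y$. The map $\Lambda$ sends $\mY$ into $C^0([0,T];\mV)\cap C^1([0,T];\mG)$, and $|\Lambda y|(t)\le C\int_0^t|y|$. On the latter space $\|\Lambda^n\|\le(CT)^n/n!$, so the unique solution is $\sum_n\Lambda^ny^0$.
\end{proof}

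\subsection{Existence, uniqueness and regularity results}

Only Lagrangian quantities appear in the two proofs below, so we omit the hats in them.

\begin{prpstn}\label{prop:P}
If $\ell_b\in BV^1(\mV')$, Problem (P) has a unique solution. It satisfies $\hat\varphi\in C^0([0,T];\mV)\cap C^1([0,T];\mG)$ and $\hat\bz\in C^1([0,T];\mH)$, and the corresponding norms are
$\lesssim\|\U_0\|_\mH+\|\U_1\|_\mH+\|\force\|_{L^1(0,T;\mH)}+\|\ell_b\|_{BV^1}$.
\end{prpstn}

\begin{proof}
For a given $\varphi\in L^2(0,T;\mV)$, \eqref{eq:P2} is a linear Volterra equation for $\bz$ with bounded coefficients. Its unique solution is $\bz=\bz^0+Z\varphi$. The first term solves
\[
(\bz^0)''+\sF(\bz^0)'+\sM\bz^0=\force,\qquad\bz^0(0)=\U_0,\quad(\bz^0)'(0)=\U_1,
\]
and its norm in $W^{2,1}(0,T;\mH)$ is controlled by the data. The second term vanishes at $t=0$ and solves
\begin{equation}\label{eq:Z}
(Z\varphi)'+\sF Z\varphi+\int_0^t\sM Z\varphi\xdif s=-(2K_1+\sF K_0)\varphi+\int_0^t(K_2-\sM K_0)\varphi\xdif s .
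\end{equation}
Gronwall's lemma gives
\begin{equation}\label{eq:Z1}
\int_0^t\big(\|Z\varphi\|_\mH+\|(Z\varphi)'\|_\mH\big)\xdif s\lesssim\int_0^t\|\varphi\|_\mV\xdif s .
\end{equation}
Equation \eqref{eq:P1} is now the problem of Corollary \ref{cor:memory} for $y=\varphi$, with $y_0=y_1=0$, $h=0$ and
\[
\mathcal Ay=\mu'y',\qquad\langle\mathcal By,v\rangle=-(Zy,K_0v)_\mH,\qquad\langle q,v\rangle=-\langle\ell_b,v\rangle-(\bz^0,K_0v)_\mH .
\]
Condition \eqref{eq:memory} follows from \eqref{eq:Z1} and Proposition \ref{prop:coef}. This proves the claims on $\varphi$, and those on $\bz$ are read from \eqref{eq:Z}.
\end{proof}

\begin{prpstn}\label{prop:reg}
Assume in addition that $\ell_b\in BV^2(\mV')$, $\U_0\in\mD(\Ge)$ and $\gamma_{1,b}\U_0=u_b(0)$. Then $\hat\varphi\in C^1([0,T];\mV)\cap C^2([0,T];\mG)$, $\hat\varphi'(0)=0$, and \eqref{eq:strong} holds for every $t$. Moreover
\begin{equation}\label{eq:data}
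\sup_{[0,T]}|\hat\varphi'|\lesssim\mathcal N:=\|\U_0\|_{\mD(\Ge)}+\|\U_1\|_\mH+\|\force\|_{L^1(0,T;\mH)}+\|\ell_b\|_{BV^2}.
\end{equation}
\end{prpstn}

\begin{proof}
We solve the time derivative of \eqref{eq:strong} and conclude by uniqueness. For $y\in\mY$, set
\[
\varphi=\int_0^ty\xdif s,\qquad\bz=\bz^0+Z\varphi,\qquad\U=K_0\varphi+\bz .
\]
The right-hand side of \eqref{eq:Z} is then in $H^1(0,T;\mH)$ and vanishes at $t=0$. Differentiating \eqref{eq:Z} and using \eqref{eq:Z1}, we get
\begin{equation}\label{eq:Z2}
(Z\varphi)'(0)=0,\qquad\int_0^t\|(Z\varphi)''\|_\mH\xdif s\lesssim\int_0^t\|y\|_\mV\xdif s .
\end{equation}
For $v\in\mV$ we have
\begin{equation}\label{eq:derive}
\frac{d}{dt}\big[(\U,K_0v)_\mH+\langle\ell_b,v\rangle\big]=a(t;y,v)-\langle q+\mathcal By,v\rangle,
\end{equation}
where now
\begin{align*}
\langle\mathcal By,v\rangle&=-(K_1\varphi+(Z\varphi)',K_0v)_\mH-(K_0\varphi+Z\varphi,K_1v)_\mH,\\
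\langle q,v\rangle&=-\langle\ell_b',v\rangle-((\bz^0)',K_0v)_\mH-(\bz^0,K_1v)_\mH .
\end{align*}
Both $K_0$ and $K_1$ have bounded time derivatives. Hence $\|q\|_{BV^1}\lesssim\mathcal N$, and \eqref{eq:Z1} and \eqref{eq:Z2} show that \eqref{eq:memory} holds with $\mathcal A=0$.

Let $y$ be given by Corollary \ref{cor:memory} with $y_0=0$, $y_1=-\Ge\U_0$ and $h=0$. By \eqref{eq:derive}, its equation reads
\[
m(t;y',v)+(\U,K_0v)_\mH+\langle\ell_b,v\rangle=-(\Ge\U_0,v)_\mG+(\U_0,G^*v)_\mH+\langle\ell_b(0),v\rangle .
\]
The right-hand side vanishes by Lemma \ref{lem:green} and the condition $\gamma_{1,b}\U_0=u_b(0)$. All terms are continuous in time, so $\varphi$ satisfies \eqref{eq:strong} for every $t$. Since $\varphi'(0)=0$, integration gives \eqref{eq:P1}. Thus $(\varphi,\bz)$ is the solution of (P), and \eqref{eq:data} is the estimate on $y$.
\end{proof}

\section{Analysis of the displacement-field formulation}\label{sec:disp}

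We prove in this section that every weak solution of the Galbrun equation derives from a potential. This gives uniqueness. Existence is obtained in Section \ref{sec:equiv}.

\subsection{Variational formulation and transported test functions}

For a smooth field, the condition $\nabla\cdot\U=0$ on $\Gamma_s$ means that $\Ge\U\in\mV$. Equation \eqref{eq:galbrun}, divided by $\rho_0$, then reads
\[
\Dt^2\U+\sF\Dt\U+\sM\U+G^*\Ge\U=\force .
\]
We use the space of test functions
\[
\mT=\{\W\in L^2(0,T;\mD(G))\ |\ \Dt\W\in L^2(0,T;\mH),\ \W(T)=0\}.
\]

\noindent{\bf Problem (D).} With the same data as in (P), find $\U\in L^2(0,T;\mD(\Ge))$ with $\Dt\U\in L^2(0,T;\mH)$, $\U(0)=\U_0$ and $\gamma_{1,b}\U=u_b$ almost everywhere in $(0,T)$, such that for all $\W\in\mT$
\begin{equation}\label{eq:D}
\int_0^T\Big[-(\Dt\U,\Dt\W)_\mH+(\sF\Dt\U+\sM\U-\force,\W)_\mH+(\Ge\U,G\W)_\mG\Big]\xdif t=(\U_1,\W(0))_\mH .
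\end{equation}

The difficulty is that $S(t)$ does not preserve $\mD(G)$ in general. Transport as a vector field, which includes the factor $\sQ_t$, does preserve it. This is an integrated form of the commutation between the Lie derivative and the divergence used in \cite{HB}, and we obtain it by duality.
Let $B:\mG\to\mH$ be the bounded operator $B\Phi=\bk\Phi_1$, and let $G_\circ=G-B^*$. By Lemma \ref{lem:green}, the operators $G_\circ$ on $\mD(G)$ and $-\nabla$ on $\mV$ are adjoint to each other.

\begin{lmm}\label{lem:test}
Let $\bw\in\mD(G)$ and $\theta\in H^1(0,T)$ with $\theta(T)=0$. The field defined by $\hat\W(t)=\theta(t)\sQ_t\bw$ belongs to $\mT$, and
\begin{equation}\label{eq:piola}
(\Pi,G_\circ\W(t))_\mG=\theta(t)\,(S(t)\Pi,G_\circ\bw)_\mG\qquad\forall\,\Pi\in\mG .
\end{equation}
These functions $\hat\W$ span a dense subspace of $\{{\bf y}\in H^1(0,T;\mH)\ |\ {\bf y}(T)=0\}$.
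\end{lmm}

\begin{proof}
For $v\in\mV$, the unitarity of $S(t)$ on $\mH$ gives
\[
(\W(t),-\nabla v)_\mH=-\theta(t)(\bw,\sQ_t^\top S(t)\nabla v)_\mH=\theta(t)(\bw,-\nabla S(t)v)_\mH=\theta(t)(G_\circ\bw,S(t)v)_\mG .
\]
The last expression is continuous in $v$ for the norm of $\mG$. Hence $\W(t)\in\mD(G)$ and \eqref{eq:piola} holds. In particular $G_\circ\W$ is bounded and weakly continuous, so $\W\in L^2(0,T;\mD(G))$.
By \eqref{eq:Q}, multiplication by $\sQ_t$ is an automorphism of $H^1(0,T;\mH)$. This gives $\W\in\mT$. It also gives the last claim, because $\mD(G)$ is dense in $\mH$.
\end{proof}

The next lemma identifies the equation for the remainder with the momentum equation. It will be used in both directions.

\begin{lmm}\label{lem:momentum}
Let $\hat\varphi\in H^1(0,T;\mV)\cap H^2(0,T;\mG)$ with $\hat\varphi(0)=\hat\varphi'(0)=0$, and let $\hat\bz\in H^1(0,T;\mH)$ with $\hat\bz(0)=\U_0$. Assume that $\U=G^*\varphi+\bz$ belongs to $L^2(0,T;\mD(\Ge))$ and that $\Ge\U=-\Dt^2\varphi$. Then \eqref{eq:D} holds for all $\W\in\mT$ if and only if \eqref{eq:P2} holds.
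\end{lmm}

\begin{proof}
Let $\W\in\mT$, and let $y\in C^1([0,T];\mV)$ with $y(0)=0$. Integrating the derivative of $(\hat K_0y,\hat\W)_\mH$ and using $K_0=G^*$, we find
\[
\int_0^T\Big[(\hat K_0y,\hat\W')_\mH+(\hat K_1y,\hat\W)_\mH+(S(-t)y',G\W)_\mG\Big]\xdif t=0 .
\]
This identity extends to every $y\in\mY$ with $y(0)=0$: it suffices to extend $y$ by zero to $t<0$ and to mollify with a kernel supported in $t>0$. For $y=\hat\varphi'$ it becomes
\[
\int_0^T\Big[-(\hat K_0\hat\varphi',\hat\W')_\mH+(\Ge\U,G\W)_\mG\Big]\xdif t=\int_0^T(\hat K_1\hat\varphi',\hat\W)_\mH\xdif t .
\]
We have $\hat\U'=\hat K_0\hat\varphi'+{\bm\omega}$ with ${\bm\omega}=\hat\bz'+\hat K_1\hat\varphi$. Setting ${\bf r}=\hat K_1\hat\varphi'+\sF\hat\U'+\hat\sM\hat\U-\hat\force\in L^1(0,T;\mH)$, we can therefore rewrite \eqref{eq:D} as
\[
\int_0^T\big[-({\bm\omega},\hat\W')_\mH+({\bf r},\hat\W)_\mH\big]\xdif t=(\U_1,\hat\W(0))_\mH .
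\]
By the density in Lemma \ref{lem:test}, this holds for all $\W\in\mT$ if and only if it holds for all $\hat\W\in H^1(0,T;\mH)$ vanishing at $T$. That is equivalent to ${\bm\omega}+\int_0^t{\bf r}=\U_1$. Since $\int_0^t\hat K_1\hat\varphi'=\hat K_1\hat\varphi-\int_0^t\hat K_2\hat\varphi$, this last equation is \eqref{eq:P2}.
\end{proof}

\subsection{Recovery of the potential and uniqueness result}

No time regularity of the source is assumed in the following statement.

\begin{prpstn}\label{prop:converse}
Let $\U$ be a solution of (D). Then $\U=G^*\varphi+\bz$ for a solution $(\varphi,\bz)$ of (P) such that $\hat\varphi\in H^1(0,T;\mV)\cap H^2(0,T;\mG)$ and \eqref{eq:strong} holds for almost every $t$. In particular, Problem (D) has at most one solution.
\end{prpstn}

\begin{proof}
Define $\hat\varphi\in H^2(0,T;\mG)$ by $\hat\varphi''=-S(t)\Ge\U$ and $\hat\varphi(0)=\hat\varphi'(0)=0$. We first show that $\hat\varphi'$ takes its values in $\mV$.
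Let $\W$ be as in Lemma \ref{lem:test}. By \eqref{eq:piola},
\[
\int_0^T(\Ge\U,G_\circ\W)_\mG\xdif t=-\int_0^T\theta\,(\hat\varphi'',G_\circ\bw)_\mG\xdif t=\int_0^T\theta'\,(\hat\varphi',G_\circ\bw)_\mG\xdif t .
\]
Since $G=G_\circ+B^*$ and $\hat\W'=\theta'\sQ_t\bw+\theta(\sJ\circ X_t)\sQ_t\bw$, equation \eqref{eq:D} becomes
\[
\int_0^T\theta'\big[(\hat\varphi',G_\circ\bw)_\mG-(\sQ_t^\top\hat\U',\bw)_\mH\big]\xdif t+\int_0^T\theta\,({\bf r},\bw)_\mH\xdif t=\theta(0)(\U_1,\bw)_\mH,
\]
where
\[
{\bf r}=\sQ_t^\top S(t)\big[(\sF-\sJ^\top)\Dt\U+\sM\U+B\Ge\U-\force\big]\in L^1(0,T;\mH).
\]
The derivative $\theta'$ is arbitrary in $L^2(0,T)$, and $\mD(G)$ is separable. Hence, for almost every $t$,
\[
(\hat\varphi'(t),G_\circ\bw)_\mG=\Big(\sQ_t^\top\hat\U'(t)-\U_1+\int_0^t{\bf r}\xdif s,\ \bw\Big)_\mH\qquad\forall\,\bw\in\mD(G).
\]
Thus $\hat\varphi'(t)\in\mD(G_\circ^*)=\mV$, and $-\nabla\hat\varphi'=\sQ_t^\top\hat\U'-\U_1+\int_0^t{\bf r}$ belongs to $L^2(0,T;\mH)$.

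It follows that $\hat\varphi\in H^1(0,T;\mV)$, and that $\hat\bz:=\hat\U-\hat K_0\hat\varphi$ belongs to $H^1(0,T;\mH)$ with $\hat\bz(0)=\U_0$.
Green's formula \eqref{eq:green} for $\U(t)$, tested with $S(-t)v$, is exactly \eqref{eq:strong}, and \eqref{eq:P1} follows by integration. Lemma \ref{lem:momentum} gives \eqref{eq:P2}.
Finally, if all the data vanish, then $(\varphi,\bz)=0$ by Proposition \ref{prop:P}, and so $\U=0$.
\end{proof}

\section{From potential-based solutions to displacement-field solutions}\label{sec:equiv}

We can now state and prove the main theorem.

\begin{thrm}\label{th:main}
Assume (H1)--(H3), and let
\[
\ell_b\in BV^2(\mV'),\quad\force\in L^1(0,T;\mH),\quad\U_0\in\mD(\Ge),\quad\U_1\in\mH,\quad\gamma_{1,b}\U_0=u_b(0).
\]
Let $(\varphi,\bz)$ be the unique solution of (P). Then
\[
\U=G^*\varphi+\bz=-\nabla\varphi+\bk\varphi+\bz
\]
is the unique solution of (D). It satisfies $\U\in C^0([0,T];\mD(\Ge))$, $\Dt\U\in C^0([0,T];\mH)$ and
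\begin{equation}\label{eq:estimate}
\sup_{[0,T]}\big(\|\U\|_{\mD(\Ge)}+\|\Dt\U\|_\mH\big)\lesssim\|\U_0\|_{\mD(\Ge)}+\|\U_1\|_\mH+\|\force\|_{L^1(0,T;\mH)}+\|\ell_b\|_{BV^2}.
\end{equation}
Conversely, $\varphi$ is recovered from $\U$ by integrating $\Dt^2\varphi=-\Ge\U$ with zero initial data.
\end{thrm}

\subsection{The case of a general mean flow}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Propositions \ref{prop:coef}, \ref{prop:P} and \ref{prop:reg}, $\hat\U=\hat K_0\hat\varphi+\hat\bz$ belongs to $C^1([0,T];\mH)$, with a norm $\lesssim\mathcal N$, and $\hat\U(0)=\U_0$. Replacing $v$ by $S(t)v$ in \eqref{eq:strong}, we get for every $t$
\[
(-\Dt^2\varphi,v)_\mG=(\U,K_0v)_\mH+\langle u_b,\gamma_{0,b}(\rho_0v)\rangle_{\Gamma_b}\qquad\forall v\in\mV .
\]
By Lemma \ref{lem:green}, this means that
\[
\U(t)\in\mD(\Ge),\qquad\Ge\U(t)=-\Dt^2\varphi(t),\qquad\gamma_{1,b}\U(t)=u_b(t).
\]
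The function $\Dt^2\varphi=S(-t)\hat\varphi''$ is continuous in $\mG$ and is bounded by \eqref{eq:data}. This gives the continuity of $\U$ in $\mD(\Ge)$ and the estimate \eqref{eq:estimate}. Lemma \ref{lem:momentum} now applies and shows that $\U$ satisfies \eqref{eq:D}. Uniqueness is part of Proposition \ref{prop:converse}.
\end{proof}

In particular, without sources the pair $(\U,\Dt\U)$ evolves continuously in $\mD(G)\times\mH$. This is the space used at rest. No control of $\flow\cdot\nabla\U$ or of $\nabla\times\U$ is required.

\subsection{The case of a depth-dependent current}\label{sec:shear}

We return to the ocean of \cite{DIMS}: $z_s=H$, $\sF=0$, the coefficients $\rho_0$ and $c_0$ depend only on $z$ and are as in (H1), and $\nabla p_0=-\rho_0g\ez$. We add a current
\[
\flow=({\bf V}(z),0),\qquad{\bf V}\ \text{Lipschitz},\qquad{\bf V}(z_b)\cdot\nabla z_b=0\ \text{ a.e.}
\]
The last condition holds if the seabed is flat, if the current follows the isobaths, or if it vanishes below the top of the topography. Assumptions (H1)--(H3) are satisfied, because all coefficients are constant along the streamlines.

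\begin{crllr}\label{cor:shear}
In this setting, let $\force=\U_0=\U_1=0$, $\ell_b\in BV^2(\mV')$ and $u_b(0)=0$. Then the remainder $\bz$ is vertical. Assume moreover that $N^2\ge0$ and that $d{\bf V}/dz=N{\bf s}$ with ${\bf s}(z)$ bounded, that is, the Richardson number has a positive lower bound. Then the unique solution of (D) is
\begin{equation}\label{eq:two}
\U=-\nabla\varphi+N\Big(\psi+\frac Ng\varphi\Big)\ez,
\end{equation}
where $(\varphi,\psi)$ is the unique weak solution, with zero initial data and the boundary conditions \eqref{eq:potBC}, of
\begin{align}
\Dt^2\varphi+c_0^2\nabla\cdot\U-g\,\U\cdot\ez&=0,\label{eq:shear1}\\
\Dt^2\psi+2\Dt({\bf s}\cdot\nabla_\bx\varphi)+N\,\U\cdot\ez&=0 .\label{eq:shear2}
\end{align}
If the current vanishes on the seabed, and in particular at rest, the assumptions on the source reduce to $u_b\in BV^2(H^{-1/2}(\Gamma_b))$ and $u_b(0)=0$.
\end{crllr}

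Here a weak solution is a pair $\hat\varphi\in\mY$, $\hat\psi\in H^1(0,T;L^2(\Omega))$, vanishing at $t=0$, which satisfies \eqref{eq:P1} with $\U$ given by \eqref{eq:two}, and
\begin{equation}\label{eq:psi}
\hat\psi'+2S(t)({\bf s}\cdot\nabla_\bx\varphi)+\int_0^tN\,\hat\U\cdot\ez\xdif s=0 .
\end{equation}

\begin{proof}
Formulas \eqref{eq:rest} still hold, and $\sJ=(d{\bf V}/dz,0)\otimes\ez$. Hence $\sJ^2=\sJ^\bullet=0$, so that $K_2=0$ and $K_1\varphi=(d{\bf V}/dz\cdot\nabla_\bx\varphi)\ez$. Equation \eqref{eq:P2} reads
\begin{equation}\label{eq:vertical}
\hat\bz'=-\Big[2S(t)\Big(\frac{d{\bf V}}{dz}\cdot\nabla_\bx\varphi\Big)+\int_0^tN^2\,\hat\U\cdot\ez\xdif s\Big]\ez,
\end{equation}
and $\bz$ is vertical. Under the additional assumption, define $\psi$ from the solution of (P) by \eqref{eq:psi} and $\psi(0)=0$. Multiplication by $N$ commutes with $S(t)$, so \eqref{eq:vertical} gives $\bz=N\psi\ez$, and \eqref{eq:two} follows from Theorem \ref{th:main}.
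Conversely, any weak solution $(\varphi,\psi)$ yields the solution $(\varphi,N\psi\ez)$ of (P). This determines $\varphi$ and $\U$, and then $\psi$ by \eqref{eq:psi}. The last claim is \eqref{eq:noslip}.
\end{proof}

\begin{rmrk}
For ${\bf V}=0$ and ${\bf s}=0$, \eqref{eq:two}--\eqref{eq:shear2} is the system of \cite{DIMS}. Our source term has the sign and the weight $\rho_0$ of the variational formulation in \cite[Section 2.1]{DIMS}. Their velocity-field problem is (D) with the test functions $\theta(t)\bw$. These are the only ones used to prove Proposition \ref{prop:converse}, so by Lemma \ref{lem:momentum} the two problems have the same solutions. Hence Corollary \ref{cor:shear} contains \cite[Theorem 4.1]{DIMS}. It also covers the ramp $u_b(t)=\min(t,\tau)\,b$, with $0<\tau<T$ and $0\ne b\in H^{-1/2}(\Gamma_b)$, for which $u_b'(0)\neq0$ and $u_b$ is not even $H^{3/2}$ in time.
\end{rmrk}

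\section{Optimality of the assumption on the source}\label{sec:sharp}

On a smooth boundary, solutions of the wave equation have more regular traces than the trace theorem predicts \cite{Tataru}. One could therefore hope to lower the number of time derivatives required in Theorem \ref{th:main}. We show that this is impossible for the seabeds considered here and in \cite{DIMS}.

In this section the ocean is at rest, $\sF=0$, $z_s=H$, $\force=\U_0=\U_1=0$, and $\rho_0$, $c_0$ are arbitrary positive Lipschitz functions of $z\in[0,H]$.

\begin{thrm}\label{th:sharp}
Let $\kappa\in(0,1)$, and let $\varpi$ be a concave increasing function on $[0,\infty)$ with $\varpi(0)=0$ and $\varpi(\tau)/\tau\to\infty$ as $\tau\to0$. There exist a compactly supported $z_b\in C^1(\R^{d-1})$ with $0\le z_b\le H/4$ and $|\nabla z_b|\le\kappa$, and a source $u_b\in C^1([0,T];H^{-1/2}(\Gamma_b))$ vanishing near $t=0$, such that
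\[
\|u_b'(t)-u_b'(s)\|_{H^{-1/2}(\Gamma_b)}\le\varpi(|t-s|)\qquad\forall\,t,s\in[0,T]
\]
and Problem (D) has no solution.
\end{thrm}

A Lipschitz derivative $u_b'$ is sufficient by Theorem \ref{th:main}, and by Theorem \ref{th:sharp} no weaker modulus of continuity is. For $\varpi(\tau)=\tau\log(1+1/\tau)$, the source belongs to $H^s(0,T;H^{-1/2}(\Gamma_b))$ for every $s<2$.

\subsection{Guided waves over a corrugated seabed}

The construction uses the waves guided by a periodic rigid boundary. Their existence is classical \cite{BS,LMcI}. We include the short variational proof for our profile, with the properties that we need. For $\kappa>0$, let
\[
\mathcal O=\{(\xi,\eta)\in\R^2\ |\ \eta>\kappa\sin^2\xi\},\qquad\mathcal C=\mathcal O\cap\{|\xi|<\pi/2\}.
\]

\begin{lmm}\label{lem:guided}
There exist $\nu\in(0,1)$ and a weak solution $w$ of $\Delta w+\nu^2w=0$ in $\mathcal O$, with the homogeneous Neumann condition, such that $w(\xi+\pi,\eta)=-w(\xi,\eta)$ and
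\[
\int_{\mathcal C}(1+\eta^2)(w^2+|\nabla w|^2)<\infty,\qquad\beta:=\frac1\pi\int_{-\pi/2}^{\pi/2}w(\xi,\kappa\sin^2\xi)\cos\xi\xdif\xi>0 .
\]
\end{lmm}

\begin{proof}
Let $\nu^2$ be the infimum of $\int_{\mathcal C}|\nabla v|^2/\int_{\mathcal C}v^2$ over the nonzero $v\in H^1(\mathcal C)$ that vanish on $\xi=\pm\pi/2$. For $v=e^{-\delta\eta}\cos\xi$,
\[
\int_{\mathcal C}(|\nabla v|^2-v^2)=\frac1{2\delta}\int_{-\pi/2}^{\pi/2}(\delta^2\cos^2\xi-\cos2\xi)\,e^{-2\delta\kappa\sin^2\xi}\xdif\xi\ \underset{\delta\to0}{\longrightarrow}\ -\frac{\kappa\pi}4 .
\]
Hence $\nu<1$. Let $w$ be a weak limit of a minimizing sequence $(v_n)$ normalized in $L^2(\mathcal C)$. If $w=0$, Rellich's theorem gives $\int_{\mathcal C\cap\{\eta>\kappa\}}v_n^2\to1$. The Poincar\'e inequality in $\xi$, whose constant is $1$, then gives $\nu\ge1$, a contradiction. So $w\neq0$.

The quadratic form $\int_{\mathcal C}(|\nabla v|^2-\nu^2v^2)$ is nonnegative, hence weakly lower semicontinuous, and so $w$ lies in its kernel. In particular $\nu>0$. The kernel is a linear space, stable under $w\mapsto|w|$ and $\xi\mapsto-\xi$, so we may take $w$ nonnegative and even in $\xi$. Odd reflections across the lines $\xi\in\pi/2+\pi\mathbb Z$ extend it to an antiperiodic weak solution in $\mathcal O$.

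For $\eta>\kappa$, $w$ is an orthogonal sum of the modes $\sin(n(\xi+\pi/2))\,e^{-\sqrt{n^2-\nu^2}\,\eta}$, $n\ge1$, which gives the weighted bound. Finally, if $\beta=0$, the trace of $w$ on the bottom of $\mathcal C$ vanishes. Its extension by zero then belongs to $H^1_0(\{|\xi|<\pi/2\})$, and again $\nu\ge1$.
\end{proof}

\subsection{Construction of the counterexample}

We place on the seabed infinitely many patches with finer and finer corrugations, and we force each patch at the frequency of its guided wave.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\emph{The seabed.}
Let $(B_j)_{j\ge1}$ be disjoint open balls in the unit ball of $\R^{d-1}$. Choose $\chi_j,\chi_j^+\in C_c^\infty(B_j)$ with $\int\chi_j^2=1$, $0\le\chi_j^+\le1$, and $\chi_j^+=1$ near $\supp\chi_j$. Let $(w_j,\nu_j,\beta_j)$ be given by Lemma \ref{lem:guided} for $\kappa_j=2^{-j}\kappa$. For numbers $0<\varepsilon_j\le\min(1,H/4,\|\nabla\chi_j^+\|_\infty^{-1})$ to be fixed later, set
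\[
z_b(\bx)=\sum_j\varepsilon_j\kappa_j\,\chi_j^+(\bx)\sin^2(x_1/\varepsilon_j),\qquad\lambda_j=\frac{c_0(0)\,\nu_j}{\varepsilon_j}.
\]
The gradient of the $j$-th term is at most $2\kappa_j$, and the supports are disjoint. So the series converges in $C^1$, and $z_b$ has the required properties. Below, $A_j$ denotes a constant that may depend on $j$ but not on the sequence $(\varepsilon_i)$. It is enlarged finitely many times and then fixed.

\emph{The quasimodes.}
Let $\vartheta(z)$ be a smooth cutoff equal to $1$ for $z\le H/4$ and to $0$ for $z\ge H/2$. Set
\[
\Theta_j=\chi_j(\bx)\vartheta(z),\qquad\tilde w_j=\varepsilon_j^{1/2}w_j(x_1/\varepsilon_j,z/\varepsilon_j),\qquad\Psi_j=\rho_0^{-1}\Theta_j\tilde w_j\in\mV .
\]
The part of $\Omega$ above $\supp\chi_j$ meets $O(1/\varepsilon_j)$ periods in $x_1$. On this set, scaling gives
\begin{equation}\label{eq:scaling}
\|\nabla\tilde w_j\|_{L^2}\le A_j,\qquad\|\tilde w_j\|_{L^2}\le A_j\varepsilon_j,\qquad\|z\tilde w_j\|_{L^2}\le A_j\varepsilon_j^2 .
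\end{equation}
Let $v\in\mV$. Testing the equation of $\tilde w_j$ with $\Theta_jv$, and noting that $\Psi_j$ vanishes on $\Gamma_s$, we find
\begin{multline*}
(\nabla v,\nabla\Psi_j)_\mH-\lambda_j^2(v,\Psi_j)_\mG=\int_\Omega\Big(\frac{\nu_j^2}{\varepsilon_j^2}-\frac{\lambda_j^2}{c_0^2}\Big)\Theta_jv\tilde w_j\xdif x\\
-\int_\Omega v\,\nabla\Theta_j\cdot\nabla\tilde w_j\xdif x+\int_\Omega\rho_0\tilde w_j\,\nabla v\cdot\nabla\frac{\Theta_j}{\rho_0}\xdif x .
\end{multline*}
Since $c_0$ is Lipschitz, the factor in parentheses is $O(z/\varepsilon_j^2)$. We estimate these three integrals by \eqref{eq:scaling}, and likewise the terms of $(G^*v,G^*\Psi_j)_\mH$ that contain $\bk$. The result is
\begin{equation}\label{eq:quasi}
\begin{gathered}
\|\Psi_j\|_\mV\le A_j,\qquad\|\Psi_j\|_\mG\le A_j\varepsilon_j,\\
\big|(G^*v,G^*\Psi_j)_\mH-\lambda_j^2(v,\Psi_j)_\mG\big|\le A_j\big(\varepsilon_j\|v\|_\mV+\|v\|_\mG\big).
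\end{gathered}
\end{equation}

\emph{The source.}
Define $b_j\in H^{-1/2}(\Gamma_b)$ by
\[
\langle b_j,\gamma_{0,b}v\rangle_{\Gamma_b}=\varepsilon_j^{-1/2}\int_{\R^{d-1}}\chi_j(\bx)\cos(x_1/\varepsilon_j)\,v(\bx,z_b(\bx))\xdif\bx .
\]
The function $\chi_j\cos(x_1/\varepsilon_j)$ has norm at most $1$ in $L^2(\R^{d-1})$, and at most $A_j\varepsilon_j$ in $H^{-1}(\R^{d-1})$. Since $|\nabla z_b|\le1$, interpolation gives $\|b_j\|_{H^{-1/2}(\Gamma_b)}\le A_j$. The constants $A_j$ are now fixed.

We have $\langle b_i,\gamma_{0,b}(\rho_0\Psi_j)\rangle_{\Gamma_b}=0$ for $i\ne j$. For $i=j$, this pairing is the integral of $\chi_j^2$ against a periodic function of $x_1/\varepsilon_j$ with mean $\beta_j$, so it tends to $\beta_j$ as $\varepsilon_j\to0$. Set $\alpha_j=2^{-j}A_j^{-1}\lambda_j^{-1}\varpi(1/\lambda_j)$. Since $\lambda\varpi(1/\lambda)\to\infty$ as $\lambda\to\infty$, we can fix each $\varepsilon_j$ so small that
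\begin{equation}\label{eq:choice}
\lambda_j\ge j,\qquad\langle b_j,\gamma_{0,b}(\rho_0\Psi_j)\rangle_{\Gamma_b}\ge\beta_j/2,\qquad\alpha_j\beta_j\lambda_j^2\ge jA_j .
\end{equation}
Take $\theta\in C_c^\infty(0,T)$ with $\int\theta^2=1$, and set
\[
\theta_j(t)=\theta(t)\cos(\lambda_jt),\qquad u_b(t)=\sum_j\alpha_j\theta_j(t)\,b_j .
\]
The series converges in $C^1([0,T];H^{-1/2}(\Gamma_b))$. We have $|\theta_j'(t)-\theta_j'(s)|\le C_\theta\lambda_j\min(1,\lambda_j|t-s|)$. Concavity and monotonicity give $\varpi(1/\lambda)\min(1,\lambda\tau)\le\varpi(\tau)$. Hence $u_b/C_\theta$ has the regularity required in the theorem. By linearity, it remains to show that (D) has no solution for $u_b$.

\emph{Non-existence.}
Suppose that there is one. Proposition \ref{prop:converse} provides $\varphi\in H^1(0,T;\mV)\cap H^2(0,T;\mG)$ and $\bz$ satisfying \eqref{eq:strong} and \eqref{eq:P2}. At rest the latter gives $\bz''=-\sM\U$, so $\bz\in H^2(0,T;\mH)$.
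Write $[y]_j=\int_0^T\theta_jy\xdif t$, and let $C$ denote constants that depend on the solution but not on $j$. One or two integrations by parts give
\[
\|[\varphi]_j\|_\mV\le C\lambda_j^{-1},\qquad\|[\varphi]_j\|_\mG+\|[\bz]_j\|_\mH\le C\lambda_j^{-2},
\]
and in the same way
\[
\big\|[\varphi'']_j+\lambda_j^2[\varphi]_j\big\|_\mG=\Big\|\int_0^T\big(\theta''\cos\lambda_jt-2\lambda_j\theta'\sin\lambda_jt\big)\varphi\xdif t\Big\|_\mG\le C\lambda_j^{-1}.
\]
We take $v=\Psi_j$ in \eqref{eq:strong}, multiply by $\theta_j$ and integrate in time:
\begin{multline*}
-\alpha_j\langle b_j,\gamma_{0,b}(\rho_0\Psi_j)\rangle_{\Gamma_b}\int_0^T\theta_j^2\xdif t
=\big([\varphi'']_j+\lambda_j^2[\varphi]_j,\Psi_j\big)_\mG+([\bz]_j,G^*\Psi_j)_\mH\\
+(G^*[\varphi]_j,G^*\Psi_j)_\mH-\lambda_j^2([\varphi]_j,\Psi_j)_\mG .
\end{multline*}
By \eqref{eq:quasi} and $\varepsilon_j\le c_0(0)/\lambda_j$, the right-hand side is at most $CA_j\lambda_j^{-2}$ in absolute value. By \eqref{eq:choice} and $\int\theta_j^2\to1/2$, the left-hand side is at least $jA_j\lambda_j^{-2}/8$ in absolute value for large $j$. This is a contradiction.
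\end{proof}

\section{Conclusion and future work}

The potential-based approach of \cite{DIMS} extends to steady mean flows. It shows that the transient Galbrun equation, with a free surface and a moving Lipschitz seabed, is well posed in the spaces used at rest. For a depth-dependent current with a Richardson number bounded below, the representation formula of \cite{DIMS} is unchanged: one replaces $\partial_t$ by $\Dt$ in the equations and adds a single coupling term. A second time derivative of the source in the sense of measures is enough, and no Sobolev regularity of order less than two is.

Some questions are not addressed here. The constant in \eqref{eq:estimate} depends on $T$, as it must since unstable backgrounds are allowed, and it would be useful to control its growth under a stability condition. We have not treated unsteady backgrounds, flows that cross the boundary, or the harmonic regime. Finally, Problem (P) involves only $H^1$ and $L^2$ spaces and has no essential boundary condition, so it is a natural candidate for a finite element discretization, whose analysis remains to be done.

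\begin{thebibliography}{99}

\bibitem{BJM} A. Bensalah, P. Joly and J.-F. Mercier. Mathematical analysis of Goldstein's model for time-harmonic acoustics in flows. \emph{ESAIM: M2AN} 56 (2022), 451--483.

\bibitem{BBJ} K. Berriri, A.-S. Bonnet-Ben Dhia and P. Joly. Numerical analysis of time-dependent Galbrun equation in an infinite duct. arXiv:math/0603546, 2006.

\bibitem{BS} A.-S. Bonnet-Bendhia and F. Starling. Guided waves by electromagnetic gratings and non-uniqueness examples for the diffraction problem. \emph{Math. Methods Appl. Sci.} 17 (1994), 305--338.

\bibitem{DIMBS} J. Dubois, S. Imperiale, A. Mangeney, F. Bouchut and J. Sainte-Marie. Acoustic and gravity waves in the ocean: a new derivation of a linear model from the compressible Euler equation. \emph{J. Fluid Mech.} 970 (2023), A28.

\bibitem{DIMS} J. Dubois, S. Imperiale, A. Mangeney and J. Sainte-Marie. Well-posedness and potential-based formulation for the propagation of hydro-acoustic waves and tsunamis. \emph{ESAIM: M2AN} 59 (2025), 1--41. Numbering as in arXiv:2404.17219.

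\bibitem{Goldstein} M. E. Goldstein. Unsteady vortical and entropic distortions of potential flows round arbitrary obstacles. \emph{J. Fluid Mech.} 89 (1978), 433--468.

\bibitem{HB} L. H\"agg and M. Berggren. On the well-posedness of Galbrun's equation. \emph{J. Math. Pures Appl.} 150 (2021), 112--133.

\bibitem{HH} M. Halla and T. Hohage. On the well-posedness of the damped time-harmonic Galbrun equation and the equations of stellar oscillations. \emph{SIAM J. Math. Anal.} 53 (2021), 4068--4095.

\bibitem{Lindblad} H. Lindblad. Well-posedness for the linearized motion of a compressible liquid with free surface boundary. \emph{Comm. Math. Phys.} 236 (2003), 281--310.

\bibitem{LMcI} C. M. Linton and M. McIver. The existence of Rayleigh--Bloch surface waves. \emph{J. Fluid Mech.} 470 (2002), 85--90.

\bibitem{LM} J.-L. Lions and E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I. Springer, 1972.

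\bibitem{LZ} T. Luo and R. Zhang. Hadamard local well-posedness for compressible liquids with a free surface. arXiv:2609.40163, 2026.

\bibitem{PHSV} S. E. Perez Bergliaffa, K. Hibberd, M. Stone and M. Visser. Wave equation for sound in fluids with vorticity. \emph{Physica D} 191 (2004), 121--136.

\bibitem{Tataru} D. Tataru. On the regularity of boundary traces for the wave equation. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 26 (1998), 185--206.

\end{thebibliography}

\appendix
\section{Appendix: proof of Lemma \ref{lem:wave}}\label{app}

We follow the method of \cite[Chapter 3]{LM}. The only properties of $m$ and $a$ that we use are their symmetry, their coercivity, and the bounds on them and on their time derivatives $m'$ and $a'$ (Proposition \ref{prop:coef}). The argument therefore applies from any initial time, forward or backward.

\emph{Uniqueness.}
Let the data vanish. Then $\mu y'$ belongs to $H^1(0,T;\mV')$ and vanishes at $t=0$. Set $P(t)=\int_0^ty$, fix $\tau$, and test the equation on $(0,\tau)$ with $v(t)=P(t)-P(\tau)$. This gives $\int_0^\tau m(t;y',y)\xdif t=\int_0^\tau a(t;v',v)\xdif t$, that is,
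\[
m(\tau;y(\tau),y(\tau))+a(0;P(\tau),P(\tau))=\int_0^\tau\big[m'(t;y,y)-a'(t;v,v)\big]\xdif t .
\]
Since $\|P(\tau)\|_\mG^2\le T\int_0^\tau\|y\|_\mG^2$, we deduce
\[
\|y(\tau)\|_\mG^2+(1-C\tau)\|P(\tau)\|_\mV^2\le C\int_0^\tau\big(\|y\|_\mG^2+\|P\|_\mV^2\big)\xdif t .
\]
By Gronwall's lemma, $y=0$ on $[0,1/(2C)]$. Finitely many repetitions cover $[0,T]$.

\emph{Existence and estimate.}
Let $(\mV_n)$ be an increasing sequence of finite-dimensional subspaces with dense union in $\mV$. Let $y_n\in W^{2,1}(0,T;\mV_n)$ be the Galerkin solutions, with $y_n(0)\to y_0$ in $\mV$ and $y_n'(0)\to y_1$ in $\mG$. The energy
\[
E_n=m(t;y_n',y_n')+a(t;y_n,y_n)+\|y_n\|_\mG^2
\]
is equivalent to $|y_n|^2$, and
\[
E_n'=-m'(t;y_n',y_n')+a'(t;y_n,y_n)+2(y_n+h,y_n')_\mG+2\langle q,y_n'\rangle .
\]
Let $q_+$ be the right limit of $q$ at $0$, and let $\delta(t)=\|h\|_{L^1(0,t;\mG)}+\Var_{(0,t)}q$. The variation is taken on the open interval, so $\delta(t)\to0$ as $t\to0$. A Stieltjes integration by parts gives
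\[
\Big|\int_0^t\langle q-q_+,y_n'\rangle\xdif s\Big|\le2\Var_{(0,t)}q\ \sup_{[0,t]}\|y_n\|_\mV .
\]
Therefore
\begin{equation}\label{eq:energy}
E_n(t)\le E_n(0)+2\langle q_+,y_n(t)-y_n(0)\rangle+C\int_0^tE_n\xdif s+C\delta(t)\sup_{[0,t]}E_n^{1/2}.
\end{equation}
Young's inequality and Gronwall's lemma give the estimate of the lemma for $y_n$.
For $v\in\bigcup_k\mV_k$, the functions $(y_n,v)_\mG$ and $m(t;y_n',v)$ are equicontinuous in time, the second by the Galerkin equation. By Ascoli's theorem, along a subsequence, $(y_n(t),y_n'(t))$ converges weakly in $\mV\times\mG$ for every $t$ to a weakly continuous limit $(y(t),y'(t))$. This limit satisfies \eqref{eq:wave} and the estimate for every $t$.

\emph{Continuity.}
Let $E$ be the energy of $y$. We let $n\to\infty$ and then $t\to0$ in \eqref{eq:energy}. By weak continuity $\langle q_+,y(t)-y_0\rangle\to0$, so $\limsup_{t\to0}E(t)\le E(0)$. The forms $m$ and $a$ are Lipschitz in time, so the same inequality holds for the Hilbert norm on $\mV\times\mG$ obtained by freezing them at $t=0$. With the weak continuity, this shows that $(y,y')$ is strongly right-continuous at $0$.
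By uniqueness, $y$ coincides with the solution started at any time $t_0$ from $(y(t_0),y'(t_0))$, forward or backward. Hence $(y,y')$ is strongly continuous on $[0,T]$. \qed

\end{document}
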